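# Surfaces whose central sphere congruence has constant curvature

Claude

*Autonomous unpublished manuscript*

**Summary.** Minimal surfaces in Euclidean space and cmc-1 surfaces in hyperbolic space are known to be characterized by two Möbius invariant conditions: they are isothermic, and their central sphere congruence has Gauss curvature $K=1$. Both conditions are relaxed. An analytic surface with $K=1$, not assumed to be isothermic, is shown to be minimal or cmc-1 as soon as it has one catenoidal end or one umbilic of index 1; a smooth surface is so near that end or umbilic. The isothermic surfaces with any other constant value of $K$ are classified, locally and in the closed case. The Willmore energy of every closed surface with $K=1$ is found to be a multiple of $4\pi$.

## 1. Introduction

The purpose of this paper is to find out how much of the hypothesis in a Möbius geometric characterization of minimal and cmc-1 surfaces is really needed.

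Away from umbilics, the central sphere congruence of a surface in the conformal 3-sphere induces a metric whose Gauss curvature $K$ is called the "Möbius curvature". U. Hertrich-Jeromin, E. Musso and L. Nicolodi [9] proved that an *isothermic* surface has $K\equiv1$ exactly when it is minimal in Euclidean space, or has constant mean curvature $h$ in a hyperbolic space of curvature $-h^2$ (cf. [4]). They called these surfaces "of spherical type". Together, their two conditions say that R. Bryant's quartic differential [3] vanishes. Under that assumption, C. Bohle and G. P. Peters [2] identified the closed surfaces and showed that their Willmore energy is a multiple of $4\pi$.

Other values of $K$ have been studied for *Willmore* surfaces. X. Ma and C. Wang [10] showed that Euclidean minimal surfaces and the Clifford torus are the only ones in $S^3$ with constant $K$, and N. Marque and D. Martino [11] obtained a Gauss–Bonnet formula for the central sphere congruence of a Willmore surface with umbilics. For hypersurfaces of higher dimension see [8]. In each of these results on surfaces, a further differential equation is imposed on the whole surface.

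In section 4 we remove that equation. The condition $K\equiv1$ alone is a *wave equation* for the mean curvature, measured in any space form. It follows that a surface with $K\equiv1$ need only be isothermic to first order along one non-characteristic arc, which contains the characterization of [9]. Our main result is that no such assumption is needed at a catenoidal end or at an umbilic of index 1. There, $K\equiv1$ forces the surface to be minimal or cmc-1, and for an analytic surface this conclusion holds everywhere. The necessary facts about umbilics are proved in section 3, assuming only that $K$ is bounded above. They also extend the energy quantization of [2] to all closed surfaces with $K\equiv1$.

In section 5 we keep the surface isothermic and let the constant $K$ be arbitrary. For $K\neq1$ we find all solutions, and see that a single umbilic of index other than 1 forces $K=1$. This leads to the complete list of closed isothermic surfaces of constant Möbius curvature.

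An example at the end shows that $K\equiv1$ alone does not imply spherical type. The statement one would most like to have is that it does so for every *closed* surface. We fall short of this. We prove it for analytic surfaces with an umbilic of index 1; for the others we obtain the structure of the umbilics and the energy quantization, but leave the question open.

All computations will be carried out in

## 2. The light cone formalism

of F. Burstall, F. Pedit and U. Pinkall [5]. Throughout, $f:M\to S^3$ is a $C^\infty$ immersion of a connected oriented surface that is not totally umbilic, and $M_0$ is the set of its non-umbilic points. Conditions on $K$, and the condition of being isothermic, refer to $M_0$.

Given a conformal coordinate $z=x+iy$, let $\sigma$ be the lift of $f$ to the forward light cone of $\mathbb R^5_1$ with $\langle d\sigma,d\sigma\rangle=|dz|^2$. The central sphere congruence is the unit spacelike vector field $Y$ orthogonal to $\sigma,\sigma_x,\sigma_y,\sigma_{z\bar z}$. Let $N$ be the null vector orthogonal to $Y,\sigma_x,\sigma_y$ with $\langle N,\sigma\rangle=-1$. Then

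$$\begin{aligned}\sigma_{zz}&=-\tfrac s2\sigma+\kappa Y, & N_z&=-2|\kappa|^2\sigma_z-s\sigma_{\bar z}+2\kappa_{\bar z}Y,\\ \sigma_{z\bar z}&=-|\kappa|^2\sigma+\tfrac12N, & Y_z&=2\kappa_{\bar z}\sigma-2\kappa\sigma_{\bar z}.\end{aligned}\tag{1}$$

Here $s$ is the Schwarzian and $\kappa$ the conformal Hopf differential, whose zeros are the umbilics. The integrability conditions are

$$s_{\bar z}=6\kappa\bar\kappa_z+2\bar\kappa\kappa_z,\qquad W:=\kappa_{\bar z\bar z}+\tfrac12\bar s\kappa\ \in\mathbb R.\tag{2}$$

Under a change of coordinate, $\kappa\,dz^2/|dz|$ is invariant and $s$ transforms as a Schwarzian derivative. In particular, the data in the coordinate $\zeta=e^{-z}$ are

$$\tilde\kappa=\kappa\,|\zeta|/\zeta^2,\qquad \tilde s=(s+\tfrac12)/\zeta^2.\tag{3}$$

On a simply connected Riemann surface, any data satisfying (2) belong to a conformal immersion that is unique up to Möbius transformation [5].

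The Möbius metric is $g=\langle dY,dY\rangle=4|\kappa|^2|dz|^2$, so that $K=-(\log|\kappa|)_{z\bar z}/|\kappa|^2$. The surface is isothermic if $\kappa$ can locally be made real by a change of coordinate, that is, if $\theta=\arg\kappa$ is harmonic. Both notions appear in Bryant's quartic differential $\mathcal Q\,dz^4$ (cf. [12], [10]):

$$\mathcal Q=\tfrac14\langle Y_{zz},Y_{zz}\rangle=\kappa^2\big[(\log\kappa)_{z\bar z}+|\kappa|^2\big]=\kappa^2\big[(1-K)|\kappa|^2+i\theta_{z\bar z}\big].\tag{4}$$

A constant vector $\xi\neq0$ determines a space form of curvature $c=-\langle\xi,\xi\rangle$, namely the section $\langle\,\cdot\,,\xi\rangle=-1$ of the light cone. Where $\langle\sigma,\xi\rangle\neq0$, the surface lies in this space form and has mean curvature $H=-\langle Y,\xi\rangle$. We use the name from [9] for the *conclusion* of the characterization given there:

**Definition (spherical type).** *An immersion is of spherical type if there are a vector $\xi\neq0$ and a constant $h$ with $\langle Y,\xi\rangle\equiv-h$ and $\langle\xi,\xi\rangle=h^2$.*

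Such a surface is minimal in $\mathbb R^3$ if $h=0$, and cmc-1 in $H^3$ after rescaling $\xi$ otherwise. It reaches the infinity boundary only at umbilics. Indeed, $\langle\sigma,\xi\rangle/\kappa$ is holomorphic on $M_0$ by the last equation in (1), and a real function cannot have a zero of positive degree.

We need two further descriptions of $\mathcal Q$. In a space form, let $I=e^{2\omega}|dz|^2$ be the induced metric and $\Omega=e^\omega\kappa$ the usual Hopf differential. The Gauss and Codazzi equations read

$$\omega_{z\bar z}=|\kappa|^2-\tfrac14e^{2\omega}(H^2+c),\qquad \Omega_{\bar z}=\tfrac12e^{2\omega}H_z,$$

and turn (4) into

$$\mathcal Q/\kappa^2=\tfrac12\big(e^{2\omega}H_z/\Omega\big)_z+\tfrac14e^{2\omega}(H^2+c).\tag{5}$$

For the second description we follow a computation made for Willmore surfaces in [10]. On $M_0$, put $\mu=-2\bar\kappa_z/\bar\kappa$ and $\lambda=W/|\kappa|^2$. Then $Y_z=-2\kappa(\sigma_{\bar z}+\frac12\bar\mu\sigma)$, and the second envelope

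$$\hat\sigma=N+\bar\mu\sigma_z+\mu\sigma_{\bar z}+\tfrac12|\mu|^2\sigma$$

is null and orthogonal to $Y$ and $dY$. By (1),

$$\hat\sigma_z-\tfrac\mu2\hat\sigma=(\bar\mu_z-2|\kappa|^2)(\sigma_z+\tfrac\mu2\sigma)+(\mu_z-\tfrac12\mu^2-s)(\sigma_{\bar z}+\tfrac{\bar\mu}2\sigma)=\frac{\mathcal Q}{\kappa^2\bar\kappa}Y_{\bar z}+\lambda Y_z,$$

while (2) gives $\mathcal Q_{\bar z}=\kappa^2(W/\kappa)_z=\kappa^2\bar\kappa(\lambda_z-\frac\mu2\lambda)$. Hence the real vector field $\eta=\hat\sigma-\lambda Y$ satisfies

$$\begin{gathered}\eta_z=\tfrac\mu2\eta+\frac{\mathcal Q\,Y_{\bar z}-\mathcal Q_{\bar z}\,Y}{\kappa^2\bar\kappa},\\ \langle\eta,\sigma\rangle=-1,\qquad\langle\eta,dY\rangle=0,\qquad\langle\eta,\eta\rangle=\langle\eta,Y\rangle^2.\end{gathered}\tag{6}$$

By (5) and (6), $f$ is locally of spherical type on $M_0$ if and only if $\mathcal Q\equiv0$. This is the characterization of [9].

Since $K$ is undefined there, we first have to understand the

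## 3. Umbilics of surfaces with Möbius curvature bounded above

### 3.1 The shape of an umbilic

Suppose that $K$ is bounded above. On a small coordinate disc there is then a constant $\Lambda$ such that $\log|\kappa|+\Lambda|z|^2$ is subharmonic where $\kappa\neq0$. This function tends to $-\infty$ at the zeros of $\kappa$, so it is subharmonic on the whole disc unless $\kappa\equiv0$ there. The latter case would make the interior of the umbilic set non-empty and closed, which is excluded because $M$ is connected. The maximum of our function over $|z|=r$ is therefore a finite convex function of $\log r$. Consequently, $\kappa$ vanishes to finite order at every umbilic.

Let $T$, of degree $m\ge1$, be the first non-zero Taylor polynomial of $\kappa$ at an umbilic $z=0$. Where $T\neq0$, the functions $\log|\kappa(\varepsilon z)|-m\log\varepsilon$ converge locally in $C^2$ to $\log|T|$ as $\varepsilon\to0$, so that $\Delta\log|T|\ge0$. Thus $\log|T(e^{i\phi})|$ is convex in $\phi$ wherever it is finite. A convex function cannot tend to $-\infty$ at an end of a bounded interval. Hence this function is finite everywhere and, being periodic, constant. So $T\bar T$ is a multiple of $(z\bar z)^m$, and unique factorization yields

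$$\kappa=Cz^a\bar z^b+O(|z|^{a+b+1}),\qquad C\neq0.\tag{7}$$

In particular the umbilic is isolated, and the curvature lines have index $(b-a)/2$ there.

Now move the umbilic to the origin of $\mathbb R^3$ and its central sphere to the plane $x_3=0$. The surface becomes a graph $x_3=u$, where the first non-zero Taylor polynomial $U$ of $u$ has degree at least 3. In a conformal coordinate that agrees with $x_1+ix_2$ to first order, $T=U_{zz}$. Therefore

$$U=C'z^{a+2}\bar z^{b}+C''z\bar z^{m+1}+C'''\bar z^{m+2},\qquad C'\neq0.$$

Since $U$ is real, it also contains $z^b\bar z^{a+2}$. This leaves $b=0$, $b=1$ and $b=a+2$. In the last case $U$ is a real multiple of $|z|^{2b}$, and we have proved the

**Lemma (umbilics).** *If $K$ is bounded above, then every umbilic is isolated and of the form (7), with $b\in\{0,1,a+2\}$. Its index is at most 1. If the index is 1, then $b=a+2$, the constant $C$ is real, and up to Möbius transformation the surface is a smooth graph $x_3=r^{2b}+O(r^{2b+1})$ with $r^2=x_1^2+x_2^2$.*

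Some hypothesis is needed for the bound on the index, since Loewner's conjecture fails for general smooth surfaces [1].

### 3.2 Closed surfaces

Let $M$ be closed, with Euler number $\chi$. Let $B=\sum b_j$ be the sum of the exponents $b$ over all umbilics, and let $\mathcal W=\int H^2dA$ be the Willmore energy, computed in a Euclidean space containing the surface. The area of $g$ is $\mathcal W-2\pi\chi$.

By (7), $g$ has cone angle $2\pi(a_j+b_j+1)$ at the $j$-th umbilic. The Gauss–Bonnet theorem, applied to the complement of small discs, gives

$$\int K\,dA_g=2\pi\chi+2\pi\sum(a_j+b_j),$$

where the integral converges because $K$ is bounded above. The Poincaré–Hopf theorem gives $\sum(b_j-a_j)=2\chi$. Hence $\int K\,dA_g=4\pi B-2\pi\chi$.

On a sphere, $B\ge4$. So the last expression is positive unless $\chi=B=0$, and in that case there are no umbilics. This is the

**Theorem (closed surfaces).** *If $M$ is closed and $K$ is bounded above, then*

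$$\int(1-K)\,dA_g=\mathcal W-4\pi B.\tag{8}$$

*In particular, $K\equiv1$ implies $\mathcal W\in4\pi\mathbb N$, and $\mathcal W\ge16\pi$ if $M$ is a sphere. If $K\le0$, then $M$ is a torus without umbilics and $K\equiv0$.*

## 4. Surfaces of Möbius curvature 1

In this section $K\equiv1$, and $f$ is not assumed to be isothermic.

### 4.1 A wave equation for the mean curvature

Let $\mathring A$ be the trace free shape operator in a space form, and $k_1,k_2$ the principal curvatures. Then

$$\mathring A^{-1}\nabla H=(H_z/\Omega)\,\partial_z+(H_{\bar z}/\bar\Omega)\,\partial_{\bar z}.$$

This field also occurs in the normal connection of $Y$, see [14]. Multiplying the real part of (5) by $4e^{-2\omega}$ gives, for any surface,

$$\tfrac14(k_1-k_2)^2(1-K)=\operatorname{div}(\mathring A^{-1}\nabla H)+H^2+c.$$

So, if $K\equiv1$ and $c=-h^2$, the function $v=H-h$ solves the *linear homogeneous* equation

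$$\operatorname{div}(\mathring A^{-1}\nabla v)+(H+h)\,v=0,\tag{9}$$

whose coefficients we regard as given by the surface. The eigenvalues of $\mathring A$ are opposite. Hence (9) is strictly hyperbolic on $M_0$, and its characteristics bisect the curvature lines. To show that $f$ is of spherical type, it is enough to find one space form in which a uniqueness theorem for (9) applies.

Suppose first that $\mathcal Q$ and its first derivatives vanish on a non-characteristic arc $\Gamma\subset M_0$, which we take inside one chart. By (6), $\eta$ is proportional along $\Gamma$ to a constant vector $\xi$. Again by (6), the surface lies near $\Gamma$ in the space form of $\xi$, and $H^2+c=0$ and $dH=0$ at all points of $\Gamma$. Let $h$ be the constant value of $H$ on $\Gamma$. Then $v$ has zero Cauchy data on $\Gamma$, and so vanishes near $\Gamma$.

If $f$ is analytic, then so is $\langle Y,\xi\rangle$, and this function is constant on all of $M$. In view of (4), we obtain the

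**Theorem (one arc).** *Let $K\equiv1$. Suppose that $\theta_{z\bar z}$ and its first derivatives vanish along an arc in $M_0$ that is nowhere tangent to a bisector of the principal directions. Then $f$ is of spherical type near that arc, and on all of $M$ if $f$ is analytic.*

At a catenoidal end the Cauchy data will turn out to vanish automatically, at infinity. To see this we study

### 4.2 Decaying waves on a half cylinder

with coordinates $(t,\phi)\in[t_0,\infty)\times\mathbb R/2\pi\mathbb Z$. We write $O_k$ for an estimate that also holds for all $(t,\phi)$-derivatives up to order $k$. Let $w$ be a smooth solution of

$$\partial_i(G^{ij}\partial_jw)=Vw,\qquad G=G^T=\operatorname{diag}(1,-1)+O_1(e^{-\varepsilon t}),\quad V=1+O(e^{-\varepsilon t}),\tag{10}$$

where $\varepsilon>0$. Denote by $m(t)$ the mean of $w$ over the circle, and put

$$\|w\|^2=\int(w^2+w_t^2+w_\phi^2)\,d\phi.$$

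We assume that $\|w\|=O(e^{-\delta t})$ for some $\delta>0$. Decreasing $\delta$, we arrange that $\delta<1$ and that $\delta+k\varepsilon\neq1$ for all integers $k$. In the unperturbed equation the only decaying mode is $e^{-t}$, and we shall see that the perturbation creates no others.

For a constant $\alpha$, let

$$E_\alpha=\int\big(G^{tt}w_t^2-G^{\phi\phi}w_\phi^2+\alpha w^2\big)\,d\phi.$$

Multiply (10) by $2w_t$ and integrate by parts in $\phi$. The only second order term involving $G^{t\phi}$ is $2G^{t\phi}(w_t^2)_\phi$, so that

$$E_\alpha'=2(1+\alpha)\int ww_t\,d\phi+O(e^{-\varepsilon t})\|w\|^2.\tag{11}$$

For $\alpha=1$ this gives $E_1'\ge-(2+O(e^{-\varepsilon t}))E_1$. If $E_1$ is positive at some large time, then $e^{2t}E_1$ stays bounded away from zero afterwards. Thus

$$\|w\|=o(e^{-t})\quad\Longrightarrow\quad w=0\ \text{ for all large }t.\tag{12}$$

Next we show that the mean controls the decay of $w$. Fix $0<\gamma<\delta$ and put $F=E_{\gamma^2-1}+2\pi m^2$. For the unperturbed $G$, this expression is

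$$F_0=\int(w_t^2+\gamma^2w^2)\,d\phi+\Big[\int(w_\phi^2-w^2)\,d\phi+2\pi m^2\Big],$$

and the bracket is non-negative by Wirtinger's inequality. Hence $F_0$ is comparable to $\|w\|^2$, and $F=(1+O(e^{-\varepsilon t}))F_0$. Moreover, $2\gamma^2|\int ww_t\,d\phi|\le\gamma F_0$. By (11),

$$F'\ge-2\gamma F-4\pi|mm'|$$

for large $t$. Since $e^{2\gamma t}F\to0$, integration gives $F(t)\le4\pi\int_t^\infty e^{2\gamma(t'-t)}|mm'|\,dt'$. So, for every $\nu\ge\delta$,

$$|m|+|m'|=O(e^{-\nu t})\quad\Longrightarrow\quad\|w\|=O(e^{-\nu t}).\tag{13}$$

Finally, let $p$ be the mean of $G^{tj}\partial_jw$. Suppose that $\|w\|=O(e^{-\nu t})$, where $\nu=\delta+k\varepsilon<1$. The definition of $p$ and the mean of (10) give

$$m'=p+O(e^{-(\nu+\varepsilon)t}),\qquad p'=m+O(e^{-(\nu+\varepsilon)t}).$$

Solving for the bounded functions $m\pm p$, we find a constant $\ell$ with

$$m=\ell e^{-t}+O(e^{-(\nu+\varepsilon)t}),\qquad m'=-\ell e^{-t}+O(e^{-(\nu+\varepsilon)t}).$$

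As long as $\nu+\varepsilon<1$, (13) improves the exponent from $\nu$ to $\nu+\varepsilon$. After finitely many steps $\nu+\varepsilon>1$, and then $e^tm\to\ell$. If $\ell=0$, one more application of (13) gives $\|w\|=o(e^{-t})$, and (12) applies:

**Lemma (decaying waves).** *If $w$ solves (10) and $\|w\|$ decays exponentially, then $\ell=\lim e^tm(t)$ exists. If $\ell=0$, then $w$ vanishes for all large $t$.*

### 4.3 Catenoidal ends

Let $(r,\phi)$ be polar coordinates in the $(x_1,x_2)$-plane.

**Definition (catenoidal end).** *An immersion has a catenoidal end if, up to Möbius transformation, its restriction to some annulus in $M$ is a graph of one of the forms*

$$\begin{aligned}\text{(a)}\quad&x_3=r^{1+\beta}\big(1+O_3(r^\varepsilon)\big),&& r=e^{-t}\to0,\qquad\beta>0,\ \beta\neq1,\\ \text{(b)}\quad&x_3=\log r+O_3(r^{-\varepsilon}),&& r=e^{t}\to\infty,\end{aligned}$$

*for some $\varepsilon>0$.*

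These are the asymptotics of the catenoid cousins [4] in the half space model, and of the catenoid. By [7], the ends of a properly embedded cmc-1 surface of finite topology, other than a horosphere, are asymptotic to catenoid cousins. By the lemma in 3.1, a punctured neighbourhood of an umbilic of index 1 is of the form (a), with $\beta=2b-1\ge3$.

Consider case (a), and decrease $\varepsilon$ so that $\varepsilon\le\min(2\beta,|1-\beta|)$. In the coordinates $(t,\phi)$, and with the upward unit normal $n$, the Euclidean data of the graph are

$$\begin{aligned}I&=r^2\big(dt^2+d\phi^2+O_2(r^{2\beta})\big),\\ \mathring A&=\tfrac12(\beta^2-1)\,r^{\beta-1}\big(\operatorname{diag}(1,-1)+O_1(r^\varepsilon)\big),\\ H&=\tfrac12(1+\beta)^2r^{\beta-1}\big(1+O_1(r^\varepsilon)\big),\\ n_3&=1-\tfrac12(1+\beta)^2r^{2\beta}\big(1+O_1(r^\varepsilon)\big),\\ \langle f,n\rangle&=-\beta\,r^{1+\beta}\big(1+O_1(r^\varepsilon)\big).\end{aligned}$$

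In particular, there are no umbilics for large $t$.

We now choose the hyperbolic space. Let $\varphi=x_3-\tau|x|^2$, where $\tau=0$ if $\beta>1$, while $\tau\in\mathbb R$ is still free if $\beta<1$. The metric $|dx|^2/\varphi^2$ has curvature $-1$, and $\varphi=r^{1+\beta}(1+O_1(r^\varepsilon))$ on the end. In this metric the surface has trace free shape operator $\varphi\mathring A$ and mean curvature $\varphi H+\partial_n\varphi=:1+v_\tau$, so that

$$v_\tau=(x_3H+n_3-1)-\tau\big(|f|^2H+2\langle f,n\rangle\big).$$

The leading terms in the first bracket cancel. For $w_\tau=e^{\beta t}v_\tau$ we therefore have

$$w_0=O_1(e^{-(\beta+\varepsilon)t}),\qquad w_\tau=w_0-\tfrac\tau2(1-\beta)^2e^{-t}\big(1+O_1(e^{-\varepsilon t})\big).\tag{14}$$

In Euclidean terms, equation (9) for $v=v_\tau$ reads

$$\varphi^2\operatorname{div}(\varphi^{-1}\mathring A^{-1}\nabla v)+(v+2)v=0.$$

Here

$$\sqrt{\det I}\;\varphi^{-1}\mathring A^{-1}I^{-1}=\frac{2e^{2\beta t}}{\beta^2-1}\,G,\qquad \frac{\sqrt{\det I}}{\varphi^{2}}=e^{2\beta t}\big(1+O(e^{-\varepsilon t})\big),$$

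with a matrix $G$ as in (10). Since $v=O(e^{-\varepsilon t})$, we arrive at

$$\partial_i(e^{2\beta t}G^{ij}\partial_jv)=\big(1-\beta^2+O(e^{-\varepsilon t})\big)e^{2\beta t}v.\tag{15}$$

For $v=e^{-\beta t}w$, the left hand side equals

$$e^{\beta t}\big[\partial_i(G^{ij}\partial_jw)-\beta^2G^{tt}w-\beta(\partial_iG^{it})w\big].$$

So each $w_\tau$ solves an equation of the form (10), and it decays exponentially by (14). By the lemma in 4.2 the limits $\ell_\tau$ exist, and (14) gives

$$\ell_\tau=\ell_0-\tfrac\tau2(1-\beta)^2.$$

If $\beta>1$, then $\ell_0=0$ by (14). If $\beta<1$, we choose $\tau$ so that $\ell_\tau=0$. In both cases $v_\tau$ vanishes for large $t$: the end has constant mean curvature 1.

In case (b) we stay in Euclidean space and take $\varepsilon\le2$. Now $I=r^2(dt^2+d\phi^2+O_2(r^{-2}))$, and the shape operator is

$$-r^{-2}\big(\operatorname{diag}(1,-1)+O_1(r^{-\varepsilon})\big).$$

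Hence $H=O_1(e^{-(2+\varepsilon)t})$, and (9) with $h=0$ takes the form (15) with $\beta=1$ and $v=H$. The function $w=e^tH$ solves (10) and is $O_1(e^{-(1+\varepsilon)t})$. By (12), the end is minimal.

Continuing analytically as in 4.1, we reach our main result:

**Theorem (one end).** *Let $f$ have Möbius curvature $K\equiv1$. Near any catenoidal end, $f$ is a cmc-1 surface in hyperbolic space in case (a), and a minimal surface in Euclidean space in case (b). Near any umbilic of index 1, it is a cmc-1 surface that touches the infinity boundary at that umbilic.*

*Consequently, an analytic immersion with at least one catenoidal end or one umbilic of index 1 is of spherical type if and only if $K\equiv1$.*

**Remark.** *An analytic sphere with $K\equiv1$ and at most three umbilics is a compactified cmc-1 surface. Indeed, the indices are half-integers that add up to 2 and do not exceed 1, so one of them equals 1.*

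## 5. Isothermic surfaces of constant Möbius curvature

We now assume that $f$ is isothermic and that $K$ is an arbitrary constant.

### 5.1 The local classification

On a coordinate rectangle with $\kappa>0$, write $\rho=4\kappa^2=e^{2\psi}$. Then $\Delta\psi=-K\rho$, so $\rho$ is analytic and $S=\psi_{zz}-\psi_z^2$ is holomorphic. Equations (2) become

$$s_{\bar z}=\rho_z,\qquad\operatorname{Im}s=\psi_{xy}+\psi_x\psi_y=2\psi_{xy}+2\operatorname{Im}S.\tag{16}$$

The first equation gives $\Delta\operatorname{Im}s=-2\rho_{xy}$, and the second gives $\Delta\operatorname{Im}s=-2K\rho_{xy}$. Their compatibility, Calapso's equation [6], is therefore

$$(1-K)\,\rho_{xy}=0.$$

This explains the special role of the value 1. For any other value, $\rho=X(x)-Z(y)$, so the curvature lines form a Liouville net of the metric $g$.

Such nets on surfaces of constant curvature are classical; we recall the computation. The equation $\Delta\psi=-K\rho$ reads

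$$(X-Z)(X''-Z'')-X'^2-Z'^2=-2K(X-Z)^3.\tag{17}$$

For any polynomial $P(X)=-4KX^3+c_2X^2+c_1X+c_0$, it is satisfied by all solutions of

$$X'^2=P(X),\quad2X''=P'(X),\qquad Z'^2=-P(Z),\quad2Z''=-P'(Z).\tag{18}$$

Conversely, suppose that neither $X$ nor $Z$ is constant. Applying $\partial_x\partial_y$ to (17) gives

$$X'''/X'+12KX=-Z'''/Z'+12KZ,$$

so both sides are constant. Thus $X'^2=P(X)$ and $Z'^2=-(P+L)(Z)$, with $P$ as above and $L$ affine. Now (17) reduces to $\frac12(X-Z)L'+L(Z)=0$, whence $L=0$.

If exactly one of $X,Z$ is constant, then (17) integrates to $\rho'^2=\rho^2(\mathrm{const}-4K\rho)$. This is (18) with that constant value as a double root of $P$. If both are constant, then $K=0$ and we take $P=0$.

It remains to find $s$. Since $\rho_{xy}=0$ means $\psi_{xy}=-2\psi_x\psi_y$, the second equation in (16) says that $\operatorname{Im}s=-\frac23\operatorname{Im}S$. The first says that $s-X-Z$ is holomorphic. Hence the

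**Theorem (local classification).** *Let $K\neq1$. Up to Möbius transformation, the umbilic free isothermic surfaces of constant Möbius curvature $K$ are locally exactly those with data*

$$\kappa=\tfrac12e^{\psi},\qquad e^{2\psi}=X(x)-Z(y),\qquad s=X+Z-\tfrac23(\psi_{zz}-\psi_z^2)+t,$$

*where $X>Z$ solve (18) and $t$ is a real constant.*

The constant $t$ is the parameter of the $T$-transformation (cf. [9], [5]). So these surfaces depend on finitely many constants, whereas those with $K=1$ depend on a holomorphic function.

### 5.2 Umbilics

In an arbitrary conformal coordinate, $\kappa$ is locally a positive multiple of a holomorphic function $q$. The curvature line coordinate of 5.1 is $\int\!\sqrt q\,dz$, and $\rho=4|\kappa|^2/|q|$. The condition $\rho_{xy}=0$ becomes

$$\frac1q\Big(\rho_{zz}-\frac{q_z}{2q}\rho_z\Big)\in\mathbb R.\tag{19}$$

At an umbilic, the harmonic function $\theta-(a-b)\arg z$ is single valued and bounded by (7), so it extends across $z=0$. We may thus take for $q$ the product of $z^{a-b}$ and a holomorphic function without zeros. Then $\rho$ is $|z|^{a+3b}$ to leading order, up to a constant factor. The expansion (7) may be differentiated, and the expression in (19) equals

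$$\frac{\rho}{qz^2}\Big(\tfrac12(a+3b)(2b-1)+O(|z|)\Big).$$

The constant in the bracket is not zero. So this expression can be real on a small circle only if $qz^2$ has winding number zero, that is, if $b=a+2$. This gives a counterpart to the theorem in 4.3:

**Theorem (one umbilic).** *If an isothermic immersion of constant Möbius curvature $K$ has an umbilic of index other than 1, then $K=1$ and the immersion is of spherical type.*

For the last claim, note that $\mathcal Q\equiv0$ and that $M_0$ is connected, so the line spanned by $\eta$ is constant by (6).

### 5.3 Closed surfaces

Let $M$ be closed and $K\neq1$. All umbilics have index 1, so $M$ is a torus without umbilics or a sphere with exactly two.

On a torus $\mathbb C/\Gamma$, we have $K=0$ by Gauss–Bonnet, so $|\kappa|$ is constant. The harmonic function $\theta$ has a periodic differential and is therefore affine. We may thus take $q=e^{\alpha z+i\theta_0}$. The expression in (19) is then $\alpha^2\rho/2q$, which forces $\alpha=0$.

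After a rotation of $z$, the function $\kappa$ is a positive constant, and $s$ is a real constant by (16). Now (1) yields

$$\sigma_{xy}=0,\qquad\sigma_{xxx}=-(8\kappa^2+2s)\sigma_x,\qquad\sigma_{yyy}=-(8\kappa^2-2s)\sigma_y.$$

Since $\sigma$ is bounded, both brackets are positive. So $\sigma$ is the sum of a constant timelike vector and two circular motions in orthogonal spacelike planes. That is, $f$ covers a product of two circles in $S^3$.

On a sphere, $K>0$ by 3.2. Choose a global coordinate $\zeta=e^{-z}$ with the umbilics at $\zeta=0$ and $\zeta=\infty$. By (3) and the lemma in 3.1,

$$\kappa=C|\zeta|^{\beta}(1+O(|\zeta|))\qquad\text{as }\zeta\to0,$$

with $C$ real and $\beta=2b-1\ge3$ odd. The same kind of expansion holds at the other end. Thus $\theta$ is a bounded harmonic function on the cylinder, hence constant, and we may assume $\kappa>0$.

As $\rho=X(x)-Z(y)$ tends to zero for $x\to\infty$, the function $Z$ is constant. Solving $\psi''=-Ke^{2\psi}$ and translating $x$ determines $\rho$. By (16), $s-\rho$ is a real constant, and by (3) this constant must be $-\frac12$ for $\tilde s$ to be bounded. Hence

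$$\rho=\frac{\beta^2}{K\cosh^2\beta x},\qquad s=\rho-\tfrac12.\tag{20}$$

Conversely, let $K>0$ be arbitrary and let $\beta=2b-1\ge3$ be odd. The data (20) satisfy (2), and (3) transforms them into

$$\tilde\kappa=\frac{\beta}{\sqrt K}\,\frac{\zeta^{b-2}\bar\zeta^{b}}{1+|\zeta|^{2\beta}},\qquad\tilde s=\frac{4\beta^2}{K}\,\frac{\zeta^{\beta-2}\bar\zeta^{\beta}}{(1+|\zeta|^{2\beta})^2}.$$

These are analytic at $\zeta=0$ and, by the symmetry $z\mapsto-z$, also at $\zeta=\infty$. So they define an analytic immersed sphere $\Sigma_{\beta,K}$.

A surface of revolution whose profile curve has curvature $k(x)$ in the hyperbolic half plane, with $x$ the arc length, has data $\kappa=k/4$ and $s=k^2/4-\frac12$. Thus $\Sigma_{\beta,K}$ is the surface of revolution with

$$k(x)=\frac{2\beta}{\sqrt K\,\cosh\beta x}.$$

Finally, if $K=1$ then $\mathcal Q\equiv0$. By [2], this holds for a closed surface exactly when it compactifies either a complete minimal surface of finite total curvature with planar ends, or a cmc-1 surface with smooth ends. Altogether we have the

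**Theorem (closed isothermic surfaces).** *Up to Möbius transformation, the closed isothermic immersions of constant Möbius curvature $K$ that are not totally umbilic are exactly the following:*

- *for $K=0$, the finite covers of the tori $S^1(r)\times S^1(\sqrt{1-r^2})\subset S^3$;*
- *for $K>0$, $K\neq1$, the spheres of revolution $\Sigma_{\beta,K}$ with $\beta=3,5,7,\dots$;*
- *for $K=1$, the compactified minimal surfaces with planar ends and cmc-1 surfaces with smooth ends.*

*In particular, constant Möbius curvature implies spherical type for isothermic surfaces of genus at least 2, and for isothermic tori with an umbilic.*

Together with 3.2, this shows that a closed surface of constant Möbius curvature $K$, isothermic or not, exists if and only if $K\ge0$.

That the theorems of section 4 need some hypothesis besides $K\equiv1$ is shown by the following

### 5.4 Example:

for any function $k(x)$, the forms

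$$I=dx^2+dy^2,\qquad II=2k\,dx^2+2\,dx\,dy$$

satisfy the Gauss and Codazzi equations of the unit 3-sphere. They define a Hopf cylinder (cf. [13]) with $\kappa=\frac12(k-i)$. On the strip $\cosh2x<2$, choose

$$k=\sqrt{4/\cosh^22x-1}.$$

Then the surface is analytic and $g=4|dz|^2/\cosh^22x$, so $K\equiv1$. However, $\theta=-\arcsin(\frac12\cosh2x)$ has $\theta_{z\bar z}<0$ everywhere. By (4), $\mathcal Q$ has no zeros, and no open part of this surface is of spherical type.
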